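# The smallest eigenvalue of a correlated Wishart matrix by two integrations by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wirtz and Guhr used supersymmetry to express the distribution of the smallest eigenvalue of a Wishart matrix with arbitrary covariance as a determinant (complex case) or a Pfaffian (real case, odd rectangularity). They deduced universality at the hard edge. We give an elementary proof that treats both cases together. Its core is a recursion for adding one Gaussian column, proved by two one-variable integrations by parts. We obtain universality for every fixed rectangularity, with an error bound valid for every covariance matrix. The only result from random matrix theory that we quote is the Wishart density.

## 1. Statement

Let $G$ be a $p\times n$ matrix, $n\ge p$, with independent standard Gaussian entries. The entries are real if $\beta=1$ and complex if $\beta=2$, with $\mathbb E|G_{ij}|^2=1$. Let $C$ be a positive definite matrix over the same field, and put $W=C^{1/2}G$. Define

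$$
E_C(t)=\mathbb P\big(\lambda_{\min}(WW^*)>t\big),\qquad \theta=\frac2\beta,\qquad \gamma=\frac{n-p+1}{\theta}-1 .
$$

Thus $\gamma$ is a nonnegative integer unless $\beta=1$ and $n-p$ is even.

For a Laurent series $\varphi(z)=\sum_\ell\varphi_\ell z^\ell$ and an integer $N\ge1$, set

$$
D_N[\varphi]=
\begin{cases}
\det\,[\varphi_{j-i}]_{i,j=1}^{N}, & \beta=2,\\[2pt]
\operatorname{Pf}\,[(j-i)\,\varphi_{2N+2-i-j}]_{i,j=1}^{2N}, & \beta=1,
\end{cases}
$$

and let $D_0=1$. We write $e_k(C)$ for the $k$th elementary symmetric function of the eigenvalues of $C$, and set $1/\ell!=0$ for $\ell<0$.

**Theorem 1 (exact distribution).** *If $\gamma$ is an integer, then for every $C$ and every $t\ge0$,*

$$
E_C(t)=e^{-t\operatorname{tr}C^{-1}/\theta}\;D_\gamma\big[e^z\det(1+tC^{-1}/z)\big].\tag{1}
$$

*Equivalently, let $Q(t)$ be the $\theta\gamma\times\theta\gamma$ matrix*

$$
Q_{ij}(t)=\omega_{ij}\sum_{k=0}^{p}\frac{e_k(C)\,t^{p-k}}{\big(p+\theta(\gamma+1)-i-j-k\big)!},
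$$

*where $\omega_{ij}=(-1)^{i+1}$ for $\beta=2$ and $\omega_{ij}=(-1)^{i+j}(j-i)$ for $\beta=1$. Then*

$$
E_C(t)=\frac{e^{-\beta t\operatorname{tr}C^{-1}/2}}{(\det C)^\gamma}\,\big(\det Q(t)\big)^{\beta/2}.\tag{2}
$$

*If $Q^{(l)}$ denotes $Q$ with its $l$th row differentiated, the density of $\lambda_{\min}$ is*

$$
-E_C'(t)=\frac\beta2\,E_C(t)\Big(\operatorname{tr}C^{-1}-\sum_{l}\frac{\det Q^{(l)}(t)}{\det Q(t)}\Big).\tag{3}
$$

Formulas (2) and (3) are the exact results of Wirtz and Guhr [1, §§4, 6], [2].

We next define the limit law. For integer $\gamma$, put

$$
\mathcal E(s)=e^{-s/\theta}D_\gamma\big[e^{z+s/z}\big].
$$

The $\ell$th Laurent coefficient of $e^{z+s/z}$ is $s^{-\ell/2}I_\ell(2\sqrt s)$. So this is the Bessel determinant or Pfaffian of [1, §5.3], where the variable is $u=4s$. In the remaining case, $\beta=1$ and $n-p=2N$, put

$$
\mathcal E(s)=\mathbb E\,H_s(s/\tau),\qquad H_s(y)=e^{-(s+y)/2}D_N\big[e^{z+s/z}(1+y/z)\big],\qquad \tau\sim\chi^2_{2N+1}.
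$$

**Theorem 2 (hard edge).** *Fix $\beta$, $n-p\ge0$ and $s_0>0$. There is a constant $K$ such that, for all $p$, all $C$ and all $0\le s\le s_0$,*

$$
\Big|E_C\Big(\frac{s}{\operatorname{tr}C^{-1}}\Big)-\mathcal E(s)\Big|\le K\varepsilon,
\qquad\text{where}\quad \varepsilon=\frac{\operatorname{tr}C^{-2}}{(\operatorname{tr}C^{-1})^2}.
$$

*The derivatives in $s$, and hence the rescaled densities, also differ by $O(\varepsilon)$ on compact subsets of $(0,\infty)$. For integer $\gamma$ this includes $s=0$. Moreover, $\mathcal E(s)>0$.*

This contains the universality Statement of [1, §5.2], for integer and half-integer $\gamma$. There the eigenvalues of $C$ are of order one, apart from a bounded number that grow with $p$. Then $\varepsilon=O(1/p)$. Put $\eta=p^{-1}\operatorname{tr}C^{-1}$ and apply Theorem 2 to both $C$ and $\eta^{-1}I$. This gives

$$
E_C\Big(\frac{u}{4p\eta}\Big)=E_{\eta^{-1}I}\Big(\frac{u}{4p\eta}\Big)+O(1/p),
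$$

and the ratio of the two gap probabilities tends to $1$. In [1] these probabilities are written as matrix or supermatrix integrals. We do not use those representations.

## 2. Previous proofs and what is new

**Supersymmetry.** The derivation in [1, 2] starts with a shift that reduces $E_C$ to a moment of a characteristic polynomial. That moment is written as a Grassmann integral and converted into a dual matrix integral. The conversion uses either the superbosonization theorem, or a generalized Hubbard–Stratonovich transformation together with the evaluation of a distributional Ingham–Siegel integral. The dual matrix is then diagonalized, and the formulas of Andréief and de Bruijn finish the computation.

**Zonal and Jack polynomials.** Khatri [3] expressed $E_C$ in the real case as a finite sum of zonal polynomials; see also [4, §9.7], and [5] for general $\beta$. Such sums can be converted into torus integrals using the dual Cauchy identity and the orthogonality and norm formulas for Jack polynomials. This is the standard approach to dualities between $\beta$ and $4/\beta$, surveyed in [6].

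**Special cases.** For $C=I$, determinant and Pfaffian formulas go back to [7, 8]. Real matrices with even $n-p$ and $C=I$ are treated in [9], which also argues for universality in $C$. For $\beta=2$ and general $C$, the Harish-Chandra–Itzykson–Zuber integral gives a $p\times p$ determinant [10], and hard-edge universality was proved from the correlation kernel in [11]. These last two methods do not cover real matrices.

**What is new.** Theorem 1 and the universality phenomenon are due to Wirtz and Guhr. Our contribution is the proof. We keep, and reprove, the elementary first and last steps of [1]. Everything between them is replaced by Lemma 1 below. The argument needs no anticommuting variables, group integrals, joint eigenvalue densities, orthogonal polynomials or Jack polynomials. To our knowledge, the real case of the bound in Theorem 2, with no hypothesis on $C$, is also new.

Several familiar ideas enter. Adding Gaussian columns one at a time is a standard device; see [12]. Our first integration by parts is Stein's identity for the gamma law. The second follows Aomoto's proof of the Selberg integral [13]. Lemma 2 is a form of the Wishart–beta conjugacy of multivariate statistics; compare [14].

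We quote the Wishart density [4, §3.2], [15]. On the positive definite cone, $WW^*$ has density

$$
c_{p,n,\beta}\,(\det C)^{-n/\theta}\,(\det S)^\gamma\,e^{-\operatorname{tr}(C^{-1}S)/\theta}.\tag{4}
$$

The value of the constant is never needed.

Throughout, $S_m=g_1g_1^*+\dots+g_mg_m^*$, where the $g_i$ are independent standard Gaussian $p$-vectors. For $X\ge0$ we put $F_n(X)=\mathbb P(S_n>X)$, in the positive definite order. Then $E_C(t)=F_n(tC^{-1})$.

## 3. Proof of Theorem 1

Write $\operatorname{CT}$ (constant term) for the average over a torus $|z_1|=\dots=|z_\gamma|=R$. For a self-adjoint $p\times p$ matrix $A$, real if $\beta=1$, define

$$
\delta=\prod_{i\ne j}\Big(1-\frac{z_i}{z_j}\Big)^{\theta},\qquad
J_m(A)=\operatorname{CT}\Big[\delta\,\prod_{i=1}^\gamma z_i^{-m}e^{z_i}\det(z_i+A)\Big].
$$

This does not depend on $R$.

### 3.1 Adding one column

**Lemma 1.** *Let $p\ge0$ and $m\ge1$, and let $g$ be a standard Gaussian $p$-vector. Then*

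$$
\mathbb E\,J_{m-1}(A+gg^*)=k_m\,J_m(A),\qquad k_m=\prod_{r=1}^{\gamma}\big(m+\theta(r-1)\big).
$$

*Proof.* By rotation invariance of $g$, we may take $A=\operatorname{diag}(a_1,\dots,a_p)$. Choose $R$ larger than every $|a_k|$. Put $w_k=|g_k|^2$, where $g_k$ is the $k$th coordinate of $g$, and

$$
\rho_i=z_i+\sum_{k=1}^p\frac{w_k\,z_i}{z_i+a_k}.
$$

The rank-one determinant formula gives $z_i\det(z_i+A+gg^*)=\rho_i\det(z_i+A)$.

Let $\Omega$ be the integrand of $J_m(A)$, which is symmetric in the $z_i$, and write $\langle h\rangle=\mathbb E\operatorname{CT}[h\,\Omega]$. The lemma says that $\langle\rho_1\cdots\rho_\gamma\rangle=k_m\langle1\rangle$. Fix $r$ and put $\Pi=\rho_1\cdots\rho_{r-1}$. It suffices to prove

$$
\langle\rho_r\Pi\rangle=\big(m+\theta(r-1)\big)\langle\Pi\rangle.\tag{5}
$$

Each denominator $z_r-z_j$ below divides $\delta$. So all integrands are polynomials in the $w_k$ whose coefficients are smooth on the torus.

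*Integration by parts in $w_k$.* The $w_k$ are independent, with mean $1$ and density proportional to $w^{1/\theta-1}e^{-w/\theta}$. Hence, for polynomials $h$,

$$
\mathbb E[(w_k-1)h]=\theta\,\mathbb E[w_k\,\partial h/\partial w_k].
$$

Let $\Pi_j$ be $\Pi$ with the factor $\rho_j$ omitted. Then

$$
\big\langle(\rho_r-\mathbb E\rho_r)\Pi\big\rangle
=\theta\sum_{j<r}\Big\langle\Pi_j\sum_k\frac{w_k\,z_rz_j}{(z_r+a_k)(z_j+a_k)}\Big\rangle
=\theta\sum_{j<r}\Big\langle\Pi_j\,\frac{z_r\rho_j-z_j\rho_r}{z_r-z_j}\Big\rangle .
$$

The swap $z_j\leftrightarrow z_r$ fixes $\Pi_j\Omega$ and sends $-z_j\rho_r/(z_r-z_j)$ to $z_r\rho_j/(z_r-z_j)$. Therefore

$$
\big\langle(\rho_r-\mathbb E\rho_r)\Pi\big\rangle=\theta\sum_{j<r}\Big\langle\frac{2z_r}{z_r-z_j}\,\Pi\Big\rangle.\tag{6}
$$

*Integration by parts in $z_r$.* Logarithmic differentiation gives

$$
z_r\frac{\partial\Omega}{\partial z_r}=\Big(\mathbb E\rho_r-m+\theta\sum_{j\ne r}\frac{z_r+z_j}{z_r-z_j}\Big)\Omega .
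$$

Since $\Pi$ does not involve $z_r$, we have $\operatorname{CT}[\Pi\,z_r\,\partial\Omega/\partial z_r]=0$. The terms with $j>r$ contribute nothing, because they change sign under $z_j\leftrightarrow z_r$. Therefore

$$
\big\langle(\mathbb E\rho_r)\Pi\big\rangle=m\langle\Pi\rangle-\theta\sum_{j<r}\Big\langle\frac{z_r+z_j}{z_r-z_j}\,\Pi\Big\rangle.\tag{7}
$$

Add (6) and (7). For each $j<r$ the two fractions differ by $1$, which gives (5). ∎

Since $\delta$ is homogeneous of degree $0$, only the constant Taylor term of $\prod_i e^{z_i}\det(z_i+A)$ contributes to $J_0(A)$. Thus $J_0(A)=(\det A)^\gamma\operatorname{CT}[\delta]$. Also $\operatorname{CT}[\delta]>0$, because $\delta=\prod_{i<j}|1-z_i/z_j|^{2\theta}$ on the torus. Applying Lemma 1 to one column at a time gives

$$
\mathbb E\det(A+S_m)^\gamma=\frac{k_1\cdots k_m}{\operatorname{CT}[\delta]}\;J_m(A).\tag{8}
$$

### 3.2 The constant term is a determinant or a Pfaffian

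For $\varphi$ holomorphic on $\mathbb C\setminus\{0\}$,

$$
\operatorname{CT}\Big[\delta\prod_{r=1}^\gamma z_r^{1-\theta}\varphi(z_r)\Big]=\gamma!\,D_\gamma[\varphi].\tag{9}
$$

These are the classical identities of Andréief and de Bruijn [16]. We include the verification.

If $\beta=2$, Vandermonde's formula gives $\delta=\det[z_r^{\,i}]\det[z_r^{-j}]$. Expanding both determinants, the left side of (9) becomes

$$
\sum_{\sigma,\pi\in\mathfrak S_\gamma}\operatorname{sgn}(\sigma\pi)\prod_r\varphi_{\pi(r)-\sigma(r)}=\gamma!\,\det[\varphi_{j-i}].
$$

If $\beta=1$, then $\delta=\prod_{i<j}(z_i-z_j)^4\prod_rz_r^{2-2\gamma}$. The first product is the confluent Vandermonde determinant whose rows $2r-1$ and $2r$ are $(z_r^{i-1})_{i=1}^{2\gamma}$ and its derivative in $z_r$. Expand this determinant and put $a_{ij}=(j-1)\varphi_{2\gamma+2-i-j}$. The left side of (9) becomes

$$
\sum_{\sigma\in\mathfrak S_{2\gamma}}\operatorname{sgn}(\sigma)\prod_r a_{\sigma(2r-1),\sigma(2r)}=\gamma!\,\operatorname{Pf}[a_{ij}-a_{ji}]=\gamma!\,D_\gamma[\varphi].
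$$

### 3.3 The shift and the normalization

By (4) and the substitution $S\mapsto X+S$,

$$
F_n(X)=c_{p,n,\beta}\;e^{-\operatorname{tr}X/\theta}\int_{S>0}\det(X+S)^\gamma\,e^{-\operatorname{tr}S/\theta}\,dS.\tag{10}
$$

Take $m=p+\theta-1$. By (4), the density of $S_m$ is proportional to $e^{-\operatorname{tr}S/\theta}$. So the integral in (10) is a constant multiple of $\mathbb E\det(X+S_m)^\gamma$. Since $z^{-m}\det(z+X)=z^{1-\theta}\det(1+X/z)$, equations (8) and (9) give

$$
F_n(X)=c\,e^{-\operatorname{tr}X/\theta}\,D_\gamma\big[e^z\det(1+X/z)\big],\tag{11}
$$

with $c$ independent of $X$. As $F_n(0)=1$, the equality $c=1$ follows once we show $D_\gamma[e^z]=1$.

For $\beta=2$, the matrix $[1/(j-i)!]$ is triangular with unit diagonal.

For $\beta=1$, Lemma 1 with $p=0$ and $m=1$, together with (9), gives

$$
D_\gamma[ze^z]=1\cdot3\cdots(2\gamma-1)\;D_\gamma[e^z].
$$

The matrix on the left has entries $(j-i)/(2\gamma+1-i-j)!$, which vanish below the antidiagonal. Its Pfaffian is therefore $\prod_{i=1}^\gamma(2\gamma+1-2i)=1\cdot3\cdots(2\gamma-1)$.

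Thus $c=1$ in both cases, and (1) is proved.

### 3.4 The form given by Wirtz and Guhr

Let $X=tC^{-1}$ and $\varphi(z)=e^z\det(1+X/z)$, so that $\varphi_\ell=\sum_ke_k(X)/(k+\ell)!$. Since $e_k(C)t^{p-k}=e_{p-k}(X)\det C$, we have

$$
Q_{ij}=\omega_{ij}\,(\det C)\,\varphi_{\theta(\gamma+1)-i-j}.
$$

For $\beta=1$, the signs $(-1)^{i+j}$ do not affect the determinant. For $\beta=2$, reversing the columns turns the index into $j-i$, and the sign of this reversal cancels $\prod_i(-1)^{i+1}$. In both cases

$$
\det Q=\big((\det C)^\gamma D_\gamma[\varphi]\big)^\theta .
$$

By (10) and (1), $D_\gamma[\varphi]>0$. This gives (2). Differentiating the determinant in (2) row by row gives (3). ∎

## 4. Proof of Theorem 2

We may assume that $C$ is diagonal. Put

$$
B=C^{-1}/\operatorname{tr}C^{-1}=\operatorname{diag}(b_1,\dots,b_p).
$$

Then $\sum b_k=1$ and $\sum b_k^2=\varepsilon\le1$, and the quantity to be estimated is $F_n(sB)$. Implied constants depend only on $\beta$, $n-p$ and $s_0$.

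Let $P(\zeta)=\prod_k(1+\zeta b_k)$. Replace the factors one at a time by $e^{\zeta b_k}$, using $|e^x-1-x|\le\frac12|x|^2e^{|x|}$. This gives

$$
|P(\zeta)-e^\zeta|\le\tfrac12|\zeta|^2e^{|\zeta|}\,\varepsilon.\tag{12}
$$

### 4.1 Integer $\gamma$

By Theorem 1,

$$
F_n(sB)=e^{-s/\theta}D_\gamma\big[e^zP(s/z)\big].
$$

By (12) on $|z|=1$, the Laurent coefficients of $e^zP(s/z)$ and $e^{z+s/z}$ are bounded and differ by $O(\varepsilon)$. Since $D_\gamma$ is a fixed polynomial in finitely many coefficients, $F_n(sB)=\mathcal E(s)+O(\varepsilon)$.

Both formulas are entire in $s$, and the estimate holds on every bounded complex disc. Cauchy's estimate gives the claim for derivatives.

### 4.2 Real matrices with $n-p=2N$

We reduce this case to Theorem 1 by adding one column.

**Lemma 2.** *Let $\beta=1$. Let $\xi$ be a standard Gaussian $p$-vector and let $\tau\sim\chi^2_{n-p+1}$ be independent of it. Put $v=\xi/\sqrt\tau$ and $M=(1+vv^T)^{1/2}$. Then*

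$$
F_n(X)=\mathbb E\,F_{n+1}(MXM).
$$

*Proof.* The density of $v$ is proportional to

$$
\int_0^\infty\tau^{(n-1)/2}e^{-\tau(1+|v|^2)/2}\,d\tau\;\propto\;(1+|v|^2)^{-(n+1)/2}.
$$

Take $S_{n+1}$ independent of $v$, and put $T=M^{-1}S_{n+1}M^{-1}$. By (4), the density of $T$ given $v$ is a constant times

$$
(1+|v|^2)^{(n+1)/2}\,(\det T)^{(n-p)/2}\,e^{-(\operatorname{tr}T+v^TTv)/2}.
$$

In the joint density the powers of $1+|v|^2$ cancel. The Gaussian integral over $v$ then contributes a constant times $(\det T)^{-1/2}$. By (4), $T$ has the law of $S_n$. Finally, $T>X$ if and only if $S_{n+1}>MXM$. ∎

Take $X=sB$ and put

$$
q=\sum_kb_k\xi_k^2,\qquad y=\frac{sq}{\tau},\qquad \kappa=\frac1q\sum_kb_k^2\xi_k^2\le1 .
$$

We have $\mathbb Eq=1$ and $\operatorname{Var}q=2\varepsilon$. Chebyshev's inequality gives

$$
\mathbb E\kappa\le2\varepsilon+\mathbb P(q<\tfrac12)\le10\varepsilon.\tag{13}
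$$

The matrix $MXM$ is similar to $X+Xvv^T$, so its trace is $s+y$. Let $P_k$ be $P$ with its $k$th factor omitted. The rank-one determinant formula gives

$$
\psi(z):=\det(1+MXM/z)=P(s/z)+\frac yz\sum_k\frac{b_k\xi_k^2}{q}\,P_k(s/z).
$$

For $n+1$ columns the exponent $\gamma$ is the integer $N$. So Lemma 2 and (11) give

$$
F_n(sB)=\mathbb E\Big[e^{-(s+y)/2}D_N\big[e^z\psi(z)\big]\Big].\tag{14}
$$

*Replacing $\psi$ by its limit.* We have $|P(\zeta)-P_k(\zeta)|\le b_k|\zeta|e^{|\zeta|}$. Together with (12), this shows that on $|z|=1$,

$$
\psi(z)=e^{s/z}(1+y/z)+O\big((1+|y|)(\varepsilon+\kappa)\big).
$$

The Pfaffian $D_N$ has degree $N$ in the Laurent coefficients, and $|e^{-y/2}|(1+|y|)^N$ is bounded. Hence the integrand in (14) equals $H_s(y)+O(\varepsilon+\kappa)$. By (13),

$$
F_n(sB)=\mathbb E\,H_s(sq/\tau)+O(\varepsilon).
$$

*Replacing $q$ by $1$.* Fix $\tau$ and let $h(q)=H_s(sq/\tau)$. The function $H_s(y)$ is $e^{-y/2}$ times a polynomial of degree at most $N$ with bounded coefficients. Therefore

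$$
|q^jh^{(j)}(q)|=|y^jH_s^{(j)}(y)|=O(1)\qquad(j=0,1,2),
$$

uniformly in $\tau$ and $q$. It follows that

$$
h(q)=h(1)+h'(1)(q-1)+O\big((q-1)^2\big)\qquad(q>0).
$$

For $q\ge\frac12$ this is Taylor's theorem. For $q<\frac12$ it holds because $h$ and $h'(1)$ are bounded. Averaging over $q$ and then over $\tau$ gives

$$
F_n(sB)=\mathbb E\,H_s(s/\tau)+O(\varepsilon)=\mathcal E(s)+O(\varepsilon).
$$

*Derivatives.* These estimates hold unchanged for complex $s$ with $|s|\le s_0$ and $|\arg s|\le\pi/4$, because then $|e^{-y/2}|\le e^{-|y|/3}$. Inside this sector, both $\mathcal E(s)$ and the right side of (14) are expectations of uniformly bounded holomorphic functions, so they are holomorphic. Since $s_0$ is arbitrary, Cauchy's estimate gives the claim on compact subsets of $(0,\infty)$.

### 4.3 Positivity

Formula (10) does not require $\gamma$ to be an integer. If $\gamma\ge0$, the inequality $\det(X+S)\ge\det S$ gives $F_n(sB)\ge e^{-s/\theta}$. Taking $B=I/p$ and letting $p\to\infty$ yields $\mathcal E(s)\ge e^{-s/\theta}$.

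The only other case is $\beta=1$, $n=p$. There $\mathcal E(s)=\mathbb E\,e^{-(s+s/\tau)/2}>0$. ∎

## 5. Remarks

1. **The order $\varepsilon$ cannot be improved in general.** For $\beta=2$ and $\gamma=1$, Theorem 1 gives $F_n(sB)=e^{-s}\sum_ke_k(B)s^k/k!$. Since $e_k(B)\le1/k!$ and $e_2(B)=(1-\varepsilon)/2$, we get $\mathcal E(s)-F_n(sB)\ge\frac14s^2e^{-s}\varepsilon$ for every $C$.

2. **A check of the Pfaffian.** For $\beta=1$, $p=1$, $n=6$ and $C=1$, we have $\varphi_\ell=1/\ell!+t/(\ell+1)!$ and
$$
D_2[\varphi]=\varphi_3\varphi_{-1}-4\varphi_2\varphi_0+3\varphi_1^2=1+\frac t2+\frac{t^2}8 .
$$
So (1) reproduces the tail of the $\chi^2_6$ law.

3. **A check of the even case.** For real square matrices, $\tau\sim\chi_1^2$ and $\mathcal E(s)=e^{-s/2-\sqrt s}$. This is Edelman's law [17].
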